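\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[parfill]{parskip}
\def\paragraph{\subsubsection*}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sub}{\mathbb{S}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\fil}[1]{\lfloor #1\rfloor}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\two}{2\mathcal{L}}
\newcommand{\SL}{\mathcal{SL}}
\newcommand{\bR}{\mathrel{\bar R}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\UB}{\mathrm{UB}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\stk}{st}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\emptyset}{\varnothing}

\title{Countable Nondeterminism and Stochastic Effectivity Functions}
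\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
State bisimilarity on finitary stochastic effectivity functions is known to be characterized by a two-level modal logic. We pass from finite to countable branching, with arbitrary measures, and give a logic which characterizes bisimilarity and defines exactly the Borel sets closed under it. Bisimilarity is then analytic, and it can be a complete analytic equivalence relation. The two-level logic fails in this setting even with countable connectives. If the countability assumption is dropped, every logic with Borel validity sets fails.
\end{abstract}

\maketitle

\section{Introduction}

A stochastic effectivity function \cite{Dob} describes a game on a continuous state space. In state $s$ the player Angel picks a set of subprobabilities from an upper closed family $P(s)$, her \emph{portfolio}. Her opponent Demon picks a measure from that set, and the next state is drawn from this measure. When Angel has no real choice we obtain a nondeterministic kernel, the building block of nondeterministic labelled Markov processes (NLMPs) \cite{DSW}. One wants a logic which tells two states apart exactly when they are not state bisimilar. Since formulas are to be assigned probabilities, their validity sets should be Borel.

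Doberkat and S\'anchez Terraf \cite{DST} prove such a theorem for their two-level logic $\two$. They assume that $P$ is \emph{finitary}, i.e., that each portfolio is generated by finitely many finite sets; this extends the theorem for image-finite NLMPs in \cite{DSW}. To our knowledge, the results on state bisimilarity for countable branching in this measurable setting have been either negative or confined to discrete measures. S\'anchez Terraf \cite{ST} shows that bisimilarity need not be Borel, so that no countable logic with Borel validity sets characterizes it. He also notes that countable conjunctions suffice when all measures are point masses. Recently Moroni and S\'anchez Terraf \cite{MST} proved that bisimilarity is analytic for uniformly enumerated NLMPs whose measures have finite support.

We assume only that each portfolio is generated by countably many sets. Nothing is required of these sets, of the measures in them, or of the way the generators depend on the state. For such $P$ on a standard Borel space we define a logic $\SL$ with quantifiers over strategies, and we prove in Theorem~\ref{t:main} that
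\begin{itemize}
\item two states are bisimilar iff no sentence of $\SL$ distinguishes them;
\item the sets definable in $\SL$ are exactly the Borel sets closed under bisimilarity;
\item bisimilarity is analytic.
\end{itemize}

One would like to keep the logic $\two$, and to drop the hypothesis altogether. We show that both are impossible. There is an image-countable kernel for which state bisimilarity is the identity and event bisimilarity is not, so $\two$ is incomplete even with countable Boolean connectives (Theorem~\ref{t:event}). For general effectivity functions, state bisimilarity is characterized by no logic with Borel validity sets, and by no logic which is invariant under morphisms (Theorem~\ref{t:nologic}). The complexity bound is optimal as well: under our hypothesis bisimilarity can be a complete analytic equivalence relation (Theorem~\ref{t:complete}).

Several ingredients are borrowed. The quantifier-free part of $\SL$ is a variant of the real-valued logic in \cite{DGJP}, and we analyze it by Kantorovich duality, as in \cite{vBW}. Quantifiers over strategies are familiar from \cite{CHP}, and the splitting of a monotone modality into two quantifiers from \cite{KW}. The definability statement is modeled on the theorems of L\'opez-Escobar and Vaught \cite{LE,Vaught}, and the use of a uniform Lipschitz condition on their metric counterpart \cite{BDNT}. Theorem~\ref{t:event} rests on the known fact that hitting events see very little of a random dense countable set \cite{Kendall,Tsi}.

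\paragraph{Outline}
Section~\ref{s:prel} collects definitions and tools. In Section~\ref{s:based} we show that countably many generators can always be chosen measurably. Section~\ref{s:logic} introduces the logic and proves the characterization. The counterexamples are in Section~\ref{s:limits}, and Section~\ref{s:concl} lists some open questions.

\section{Portfolios, Couplings and the Like}\label{s:prel}

\subsection{Effectivity Functions and Bisimulations}
We follow \cite{DST}. State spaces are nonempty standard Borel spaces, and $\Sub(S)$ is the standard Borel space of subprobabilities on $S$. For a Borel set $A\subseteq\Sub(S)$, let $\fil{A}$ be the family of its Borel supersets.

\begin{definition}
A \emph{stochastic effectivity function} on $S$ assigns to each $s\in S$ an upper closed family $P(s)$ of Borel subsets of $\Sub(S)$ and is \emph{t-measurable}: for every Borel set $H\subseteq\Sub(S)\times[0,1]$, the set $\{(s,q)\mid H_q\in P(s)\}$ is Borel. Here $H_q:=\{\mu\mid(\mu,q)\in H\}$.
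\end{definition}

Every standard Borel space embeds as a Borel subset of $[0,1]$, so it may replace $[0,1]$ in this definition. A Borel map $f$ between state spaces is a \emph{morphism} $P\to Q$ if $G\in Q(f(s))\Leftrightarrow(\Sub f)^{-1}[G]\in P(s)$ for all $s$ and all Borel $G$, where $\Sub f$ takes image measures.

Let $R$ be a symmetric relation on $S$. A set $C$ is \emph{$R$-closed} if $s\in C$ and $s\mathrel Rt$ imply $t\in C$. We write $\mu\bR\nu$ if $\mu$ and $\nu$ agree on all $R$-closed Borel sets.

\begin{definition}
A symmetric relation $R$ is a \emph{state bisimulation} on $P$ if, whenever $s\mathrel Rt$ and $A\in P(s)$, there is $B\in P(t)$ such that each $\nu\in B$ satisfies $\mu\bR\nu$ for some $\mu\in A$. The union $\sim$ of all state bisimulations is called \emph{(state) bisimilarity}.
\end{definition}

Since $\bar R$ grows with $R$, the relation $\sim$ is itself a state bisimulation. Related measures have the same total mass. Hence, putting $\widehat M:=\{\mu\mid\mu(S)\in M\}$ for Borel $M\subseteq[0,1]$, we have
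\begin{equation}\label{e:mass}
s\sim t\ \Longrightarrow\ \bigl(\widehat M\in P(s)\Leftrightarrow\widehat M\in P(t)\bigr).
\end{equation}

\subsection{Some Tools}
Classical descriptive set theory is used as in \cite{Kechris}. We write $\Can=2^\N$ for the Cantor group, $\Tr$ for the space of trees on $\N$, and $[T]$ for the set of infinite branches of $T$. The set $\WF$ of trees without an infinite branch is not Borel.

\paragraph{Effective Methods}
The following facts \cite[4B, 4D, 4F]{Mos}, \cite{HKL} hold relative to any real parameter. They are needed only for Proposition~\ref{p:present}.
\begin{enumerate}
\item[(E1)] The relation $z\in\Delta^1_1(x)$ is $\Pi^1_1$, and $\Pi^1_1$ is closed under the quantifier $\exists z\in\Delta^1_1(x)$.
\item[(E2)] Let $Q$ be $\Pi^1_1$ and $D$ be $\Delta^1_1$. If for each $x\in D$ there is $z\in\Delta^1_1(x)$ with $Q(x,z)$, then some $\Delta^1_1$ function $g$ satisfies $Q(x,g(x))$ for all $x\in D$.
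\item[(E3)] Disjoint $\Sigma^1_1$ sets are separated by a $\Delta^1_1$ set. A countable $\Sigma^1_1$ set is contained in the range of a $\Delta^1_1$ sequence; hence a nonempty countable $\Delta^1_1$ set equals such a range.
\item[(E4)] The Gandy--Harrington topology, which has the $\Sigma^1_1$ sets as a basis, refines the usual topology and is a Baire topology.
\end{enumerate}

\paragraph{Rokhlin's Theorem}
Isomorphisms of probability spaces are understood modulo null sets. Call a Borel map on a standard Borel probability space \emph{diffuse} if almost all conditional measures on its fibers are atomless. A map on $Z\times[0,1]$, with a product measure whose last factor is Lebesgue measure, is diffuse if it ignores the last coordinate. By \cite[\S4]{Rok}, every diffuse map into a standard Borel space $W$ is isomorphic to the projection $W\times[0,1]\to W$. This gives

\begin{theorem}\label{t:rokhlin}
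If $f:Z\to W$ and $f':Z'\to W$ are diffuse and have the same law, there is an isomorphism $\Phi:Z\to Z'$ with $f'\circ\Phi=f$ almost everywhere.\qed
\end{theorem}

\paragraph{Couplings}
A \emph{coupling} of $\mu$ and $\nu$ is a measure on the product space with these marginals. The next statement follows from Kellerer's duality theorem \cite{Kel}; see \cite[Proposition 2.1]{BGMS}.

\begin{theorem}\label{t:kellerer}
Let $\mu,\nu$ be finite measures of equal mass on a standard Borel space $Z$. If a Borel set $C\subseteq Z^2$ is null for all their couplings, then $C\cap(A\times B)=\emptyset$ for some Borel sets $A$ and $B$ of full $\mu$- resp.\ $\nu$-measure.\qed
\end{theorem}

Versions of the following lemma for Borel relations appear in \cite{Tsi,Jaffe,BCDG}, and the exhaustion argument is used in \cite{Tsi}. We need it for analytic relations.

\begin{lemma}\label{l:coupling}
Let $E$ be an analytic equivalence relation on a standard Borel space $Z$. Two probabilities satisfy $\mu\mathrel{\bar E}\nu$ iff they have a coupling concentrated on $E$. In particular, $\bar E$ is an analytic relation between probabilities.
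\end{lemma}

\begin{proof}
Such a coupling clearly implies $\mu\mathrel{\bar E}\nu$. Conversely, consider the measures concentrated on $E$ whose marginals are below $\mu$ resp.\ $\nu$. Total mass is strictly increasing on them, so each chain has a cofinal sequence, whose limit is an upper bound. Take a maximal such measure, and subtract its marginals from $\mu$ and $\nu$. The remainders $\mu',\nu'$ agree on $E$-closed Borel sets. Suppose that their common mass is positive.

By maximality, $E$ is null for all couplings of $\mu'$ and $\nu'$. This property is $\boldsymbol\Pi^1_1$ on $\boldsymbol\Sigma^1_1$ by \cite[29.26]{Kechris}, so the First Reflection Theorem \cite[35.10]{Kechris} gives a Borel superset of $E$ which shares it. Take $A$ and $B$ from Theorem~\ref{t:kellerer}. Their $E$-saturations are disjoint analytic sets, hence they are separated by an $E$-closed Borel set \cite[14.14]{Kechris}. On this set $\mu'$ and $\nu'$ disagree, a contradiction.

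The last assertion follows because $\{\pi\mid\pi(E)=1\}$ is analytic \cite[29.26]{Kechris}.
\end{proof}

\section{The Setting: Countably Based Effectivity Functions}\label{s:based}

\begin{definition}
A stochastic effectivity function $P$ is \emph{countably based} if each $P(s)$ is the union of countably many families of the form $\fil A$.
\end{definition}

Finitary functions are countably based. So is $s\mapsto\fil{\kappa(s)}$ whenever the sets $\kappa(s)$ are countable and $\{(s,\mu)\mid\mu\in\kappa(s)\}$ is Borel; its t-measurability follows from the Lusin--Novikov Theorem \cite[18.10]{Kechris}.

We fix a countably based $P$ on $S$ until the end of Section~\ref{s:logic}. It is shown in \cite{DST} that a portfolio $\fil A$ must have a countable generator $A$. This extends as follows.

\begin{lemma}\label{l:countable}
Every $A\in P(s)$ has a countable subset which belongs to $P(s)$.
\end{lemma}

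\begin{proof}
Let $P(s)=\bigcup_n\fil{A_n}$, and suppose that every $A_n\subseteq A$ is uncountable. For each such $n$ choose a Borel injection $e_n:\N^\N\to A_n$. The sets $H_T:=A\setminus\bigcup_ne_n\bigl[[T]\bigr]$ are the sections of a Borel subset of $\Sub(S)\times\Tr$. If $T\in\WF$, then $H_T=A\in P(s)$. Otherwise $H_T$ contains no $A_n$, so $H_T\notin P(s)$. By t-measurability $\WF$ is Borel, which is absurd.
\end{proof}

Let $S_0$ be the Borel set of states with $P(s)\ne\emptyset$ and $\emptyset\notin P(s)$.

\begin{proposition}\label{p:present}
There are Borel maps $K_{ij}:S_0\to\Sub(S)$, $i,j\in\N$, such that
\[
P(s)=\textstyle\bigcup_i\fil{\{K_{ij}(s)\mid j\in\N\}}\qquad\text{for all }s\in S_0.
\]
\end{proposition}

\begin{proof}
1. Identify $\Sub(S)$ with $\Can$, and $S$ with a Borel subset of $\Can$. By t-measurability,
\[
G:=\{(s,y)\in S_0\times\Can^\N\mid\ran y\in P(s)\}
\]
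is Borel, say $\Delta^1_1(p)$. Write $G^s:=\{y\mid(s,y)\in G\}$. We claim that for each $(s,y)\in G$ there is $z\in G^s\cap\Delta^1_1(p,s)$ with $\ran z\subseteq\ran y$. Fix $s$; in steps 2 and 3 all effective notions are relative to $(p,s)$.

2. The set $Y$ of those $y\in G^s$ for which the claim fails is $\Sigma^1_1$ by (E1). Suppose $Y\neq\emptyset$. By Lemma~\ref{l:countable}, $P(s)$ is generated by countably many nonempty countable sets $A$, and the corresponding Borel sets $\{y\mid A\subseteq\ran y\}$ cover $Y$. By (E4), one of them is Gandy--Harrington comeager in a nonempty $\Sigma^1_1$ set $V\subseteq Y$. Fix this $A$, and let $\mu\in A$.

The closed sets $\{y\mid y_n=\mu\}$, $n\in\N$, cover a comeager part of $V$, so one of them contains a nonempty $\Sigma^1_1$ set. Hence $\{\mu\}$ is $\Sigma^1_1$, and $\mu\in\Delta^1_1$. The set $\{y\in V\mid\mu\notin\ran y\}$ is therefore $\Sigma^1_1$. Being open and meager, it is empty. Thus $A$ consists of $\Delta^1_1$ points and is contained in the countable $\Pi^1_1$ set
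\[
W:=\textstyle\bigcap_{y\in V}\ran y .
\]

3. If $y\notin G^s$, then $A\not\subseteq\ran y$. So (E2) gives a $\Delta^1_1$ function $g$ with $g(y)\in W\setminus\ran y$ for all $y\notin G^s$. The range of $g$ together with one point of $A$ is a nonempty $\Sigma^1_1$ subset of $W$. By (E3) there is a $\Delta^1_1$ sequence $z$ with $\ran g\subseteq\ran z\subseteq W$. Then $z\in G^s$, since otherwise $g(z)\notin\ran z$. But $\ran z\subseteq\ran y$ for every $y\in V$, which contradicts $V\subseteq Y$. The claim is proved.

4. The set $G':=\{(s,z)\in G\mid z\in\Delta^1_1(p,s)\}$ is $\Pi^1_1(p)$ and has countable sections. By the claim and (E2) there is a Borel map $h$ on $G$ with $(s,h(s,y))\in G'$ and $\ran h(s,y)\subseteq\ran y$. The pairs $(s,h(s,y))$ form an analytic set, so by Lusin's Separation Theorem they lie in a Borel set $G''\subseteq G'$. The sections of $G''$ over $S_0$ are countable and nonempty. By the Lusin--Novikov Theorem, $G''$ is the union of the graphs of Borel maps $g_i:S_0\to\Can^\N$. Put $K_{ij}(s):=g_i(s)_j$.
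\end{proof}

Add a point $\dagger$ to $S$, obtaining $S^+$, and regard subprobabilities on $S$ as probabilities on $S^+$ by placing the missing mass at $\dagger$. The \emph{color} $c(s)$ is $0$ if $s\in S_0$, $1$ if $P(s)=\emptyset$, $2$ if $\emptyset\in P(s)$, and $3$ if $s=\dagger$; this is a Borel function. Put $K_{ij}(s):=\delta_\dagger$ if $c(s)\ne0$. For a symmetric relation $R$ on $S^+$ write
\[
(s,i)\succeq_R(t,i')\iff\forall j'\,\exists j:\ K_{ij}(s)\bR K_{i'j'}(t).
\]
By Proposition~\ref{p:present}, a symmetric relation $R$ on $S$ is a state bisimulation iff
\begin{equation}\label{e:zigzag}
s\mathrel Rt\ \Longrightarrow\ c(s)=c(t)\ \text{ and }\ \forall i\,\exists i':(s,i)\succeq_R(t,i').
\end{equation}

Let $I:=[0,1]^2$; all powers of $I$ carry Lebesgue measure $\lambda$. By \cite[Lemma 3.22]{Kal} we may fix a Borel map $F:S^+\times\N^2\times I\to S^+$ such that $F(s,i,j,\cdot)$ has law $K_{ij}(s)$ and ignores the second coordinate of $I$.

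\section{A Logic of Strategies}\label{s:logic}

A modal formula examines each state reached by a random move on its own. A strategy quantifier makes choices at all of these states at once, and a formula can then examine the joint distribution of several such choices.

\subsection{Syntax and Semantics}
A \emph{variable} is a nonempty finite sequence $v=(k_1,\dots,k_l)$ of nonzero integers such that $k_{2n-1}$ and $k_{2n}$ have opposite signs whenever $2\le 2n\le l$. It is \emph{positive} or \emph{negative} according to the sign of $k_l$, and its \emph{stake} is $\stk(v):=|k_l|$. Together with the empty sequence $\varepsilon$, the variables form a tree. Nodes of even length, including $\varepsilon$, are \emph{positions}. We write $x\to a\to y$ if $x$ is a position, $a$ is a child of $x$, and $y$ is a child of $a$. Here $a$ stands for a set chosen by Angel, and $y$ for a measure chosen from it by Demon.

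Put $\Omega_x:=I^n$ if $x$ has length $2n$. If $x\to a\to y$, a \emph{strategy} for $a$ or for $y$ is a Borel map $\Omega_x\to\N$. A \emph{context} is a finite set $V$ of variables closed under nonempty initial segments. An \emph{assignment} $\sigma$ on $V$ gives a strategy $\sigma_v$ for each $v\in V$. Together with an initial state $s$, it determines random states $X_x:\Omega_x\to S^+$ for the positions in $V\cup\{\varepsilon\}$:
\[
X_\varepsilon:=s,\qquad X_y(u,r):=F\bigl(X_x(u),\sigma_a(u),\sigma_y(u),r\bigr)\quad\text{for }x\to a\to y .
\]

The logic $\SL$ has \emph{terms} $\tau_x$ at each position $x$, and \emph{formulas} $\theta$:
\begin{align*}
\tau_x&\ ::=\ q\,\mathsf c_k\ \mid\ \tau_x+q\ \mid\ -\tau_x\ \mid\ \tau_x\wedge\tau_x\ \mid\ \langle y\rangle\tau_y,\\
\theta&\ ::=\ \tau_\varepsilon\ \mid\ \textstyle\bigwedge_{n\in\N}\theta_n\ \mid\ \bigvee_{n\in\N}\theta_n\ \mid\ \exists v\,\theta\ \mid\ \forall v\,\theta .
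\end{align*}
Here $q\in\Q$, $k\le3$ and $x\to a\to y$. The quantifier $\exists$ binds only positive variables, and $\forall$ only negative ones. Each formula lives in a context. A term $\tau_\varepsilon$ is a formula in every context which contains its variables. The connectives combine formulas in one context. A quantifier on $v$ leads from a context $V\cup\{v\}$ to a context $V$ with $v\notin V$. A \emph{sentence} is a formula in the empty context.

Given $s$ and $\sigma$, a term at $x$ denotes a bounded function of $u\in\Omega_x$. The term $q\,\mathsf c_k$ has value $q$ if $c(X_x(u))=k$, and $0$ otherwise. Addition and negation are read literally, $\wedge$ is the minimum, and
\[
(\langle y\rangle\tau)(u):=\max\Bigl\{0,\ \min\Bigl\{\stk(a),\ \stk(y),\ \int_I\tau(u,r)\,dr\Bigr\}\Bigr\}.
\]
Rational constants and maxima are definable, and there are countably many terms. A formula has a value $\theta(s,\sigma)\in[-\infty,\infty]$. Here $\bigvee$ and $\exists v$ are suprema, $\bigwedge$ and $\forall v$ are infima, and the quantifiers range over all strategies for $v$. A sentence \emph{defines} $C\subseteq S$ if its value is the indicator function of $C$.

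The rule on signs admits the patterns $\exists a\,\forall y$ and $\forall a\,\exists y$, which are those of the two modalities of $\two$. The stakes take care of measurability, as we show now. For each $n$ fix a countable set of Borel maps $I^n\to\N$ which contains the constants and is dense for the distance $\lambda(f\ne g)$. Call these strategies \emph{simple}.

\begin{lemma}\label{l:borel}
For each formula $\theta$ in context $V$,
\[
\theta(s,\sigma)\le\theta(s,\sigma')+\sum_{v\in V}\stk(v)\,\lambda(\sigma_v\ne\sigma'_v).
\]
Hence quantifiers may be restricted to simple strategies, and $s\mapsto\theta(s,\sigma)$ is Borel.
\end{lemma}

\begin{proof}
Use primes for objects computed from $(s,\sigma')$. For $u\in\Omega_x$ put
\[
D_x(u):=\sum_{v\in V,\ v\supsetneq x}\stk(v)\,\lambda\{z\mid\sigma_v(u,z)\ne\sigma'_v(u,z)\},
\]
where $z$ ranges over the remaining coordinates, of which there may be none. We show by induction on terms at $x$ that $X_x(u)=X'_x(u)$ implies $|\tau(u)-\tau'(u)|\le D_x(u)$. Only $\langle y\rangle\tau$ with $x\to a\to y$ needs attention. If $\sigma_v(u)\ne\sigma'_v(u)$ for $v=a$ or $v=y$, the difference is at most $\stk(v)\le D_x(u)$. Otherwise $X_y(u,\cdot)=X'_y(u,\cdot)$, and the difference is at most $\int D_y(u,r)\,dr\le D_x(u)$.

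For $x=\varepsilon$ this is the asserted inequality, and it is preserved by suprema and infima. So all suprema and infima may be taken over countable sets. Terms are Borel in $(s,u)$ by Fubini's Theorem, and the last assertion follows by induction.
\end{proof}

\subsection{Bisimulations Preserve Sentences}
A state bisimulation need not be measurable, so we approximate it from above. For $\alpha<\omega_1$ and $s,t\in S^+$, let $s\mathrel{E_\alpha}t$ hold iff $c(s)=c(t)$ and, for all $\beta<\alpha$,
\[
\forall i\,\exists i':(s,i)\succeq_{E_\beta}(t,i')\qquad\text{and}\qquad\forall i'\,\exists i:(t,i')\succeq_{E_\beta}(s,i).
\]
These relations decrease. By induction, each $E_\alpha$ is an equivalence relation, is analytic by Lemma~\ref{l:coupling}, and contains $\sim$ by (\ref{e:zigzag}).

From now on primes mark objects computed from a second pair $(t,\sigma')$. For assignments on $V$, say that $(s,\sigma)$ is \emph{$\alpha$-matched} to $(t,\sigma')$ if there are automorphisms $\Phi_x$ of $(\Omega_x,\lambda)$, one for each position $x\in V\cup\{\varepsilon\}$, with the following properties almost everywhere. We write $u':=\Phi_x(u)$.
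\begin{enumerate}
\item[(M1)] $X_x(u)\mathrel{E_\alpha}X'_x(u')$.
\item[(M2)] If $x\to a\to y$ with $y\in V$, then $\Phi_y(u,r)\in\{u'\}\times I$.
\item[(M3)] If $a\in V$ is a positive child of $x$, then $(X_x(u),\sigma_a(u))\succeq_{E_\alpha}(X'_x(u'),\sigma'_a(u'))$. For a negative child the two sides are exchanged.
\end{enumerate}

\begin{lemma}\label{l:extend}
Let $(s,\sigma)$ be $\alpha$-matched to $(t,\sigma')$ on $V$, let $\beta<\alpha$, and let $V\cup\{v\}$ be a context with $v\notin V$. If $v$ is positive, then for each $\sigma_v$ there is $\sigma'_v$ such that the extended pairs are $\beta$-matched. If $v$ is negative, then for each $\sigma'_v$ there is such a $\sigma_v$.
\end{lemma}

\begin{proof}
The two cases are symmetric, so let $v$ be positive. The old conditions persist when $\alpha$ is lowered to $\beta$.

1. Let $v=a$ be a child of a position $x$. By (M1), for almost all $u$ there is a least $i'$ with $(X_x(u),\sigma_a(u))\succeq_{E_\beta}(X'_x(u'),i')$. The condition is analytic, so $i'$ is a Lebesgue measurable function of $u'$. Let $\sigma'_a$ be a Borel version of it.

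2. Let $v=y$ with $x\to a\to y$. Then $a$ is negative. By (M3) we find in the same way a strategy $\sigma'_y$ such that, for almost all $u$, the laws of $X_y(u,\cdot)$ and $X'_y(u',\cdot)$ are $\bar E_\alpha$-related. It remains to construct $\Phi_y$. Define $f,f':\Omega_y\to\Omega_x\times S^+$ by
\[
f(u,r):=(u,X_y(u,r)),\qquad f'(u',r'):=(\Phi_x^{-1}(u'),X'_y(u',r')).
\]
Let $E$ be the product of equality on $\Omega_x$ with $E_\alpha$. The sections of an $E$-closed set are $E_\alpha$-closed, so the laws of $f$ and $f'$ are $\bar E$-related by Fubini's Theorem. By Lemma~\ref{l:coupling} they have a coupling $\pi$ concentrated on $E$.

Give $Z:=(\Omega_x\times S^+)^2\times[0,1]$ the product of $\pi$ and Lebesgue measure, and let $p,p':Z\to\Omega_x\times S^+$ be the two projections. Each of $f,f',p,p'$ ignores a last real coordinate, hence is diffuse. Theorem~\ref{t:rokhlin} gives isomorphisms $\Psi,\Psi':\Omega_y\to Z$ with $p\circ\Psi=f$ and $p'\circ\Psi'=f'$. Put $\Phi_y:=(\Psi')^{-1}\circ\Psi$. Then $(f,f'\circ\Phi_y)$ has law $\pi$, so it lies in $E$ almost everywhere. This gives (M1) and (M2) for $y$.
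\end{proof}

\begin{proposition}\label{p:sound}
If $s\sim t$, then $\theta(s)=\theta(t)$ for every sentence $\theta$.
\end{proposition}

\begin{proof}
Give terms rank $0$, take suprema of ranks at $\bigwedge$ and $\bigvee$, and add $1$ at each quantifier. All ranks are countable. We show by induction on $\theta$ that $\theta(s,\sigma)\le\theta(t,\sigma')$ whenever $(s,\sigma)$ is $\alpha$-matched to $(t,\sigma')$ and $\theta$ has rank at most $\alpha$.

A term at $x$ satisfies $\tau=\tau'\circ\Phi_x$ almost everywhere. For colors this follows from (M1). If it holds for a term $\tau$ at $y$, where $x\to a\to y$, then (M2) yields for each Borel set $C\subseteq\Omega_x$
\[
\int_C\int_I\tau(u,r)\,dr\,du=\int_{\Phi_x[C]\times I}\tau'\,d\lambda=\int_C\int_I\tau'(\Phi_x(u),r)\,dr\,du .
\]
So it holds for $\langle y\rangle\tau$. The other operations on terms and the connectives are immediate, and Lemma~\ref{l:extend} handles the quantifiers.

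If $s\sim t$, the empty assignments at $s$ and $t$ are $\alpha$-matched in both directions for every $\alpha$.
\end{proof}

\begin{corollary}\label{c:morph}
If $f:P\to Q$ is a morphism of countably based effectivity functions, then $\theta(s)=\theta(f(s))$ for all sentences. In particular, the value of a sentence does not depend on the choice of the maps $K_{ij}$ and $F$.
\end{corollary}

\begin{proof}
Form the disjoint sum of $P$ and $Q$, keeping on each summand the maps chosen for it. Let $R$ be the graph of $f$ together with its converse. Then $\mu\bR(\Sub f)(\mu)$ for all $\mu$. A countable $A\in P(s)$ is answered by the countable set $(\Sub f)[A]\in Q(f(s))$, and $B\in Q(f(s))$ is answered by $(\Sub f)^{-1}[B]\in P(s)$. By Lemma~\ref{l:countable}, $R$ is a state bisimulation, so Proposition~\ref{p:sound} applies. For the last assertion take the identity for $f$.
\end{proof}

\subsection{From Sentences to Bisimulations}
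Let $\ind(v)$ be the exponent of $2$ in $\stk(v)$, so that each natural number occurs as an index with arbitrarily large stakes. A pair $(\sigma,\sigma')$ of assignments to \emph{all} variables is \emph{fair} if $\sigma_v$ is the constant $\ind(v)$ for positive $v$, and $\sigma'_v$ is the constant $\ind(v)$ for negative $v$. The next lemma obtains an exact bisimulation from a merely bounded discrepancy.

\begin{lemma}\label{l:fair}
Let $s,t\in S$. If $(\sigma,\sigma')$ is fair and $|\tau(s,\sigma)-\tau(t,\sigma')|\le1$ for all terms $\tau$ at $\varepsilon$, then $s\sim t$.
\end{lemma}

\begin{proof}
1. For a position $x$ and arbitrary $u,u'\in\Omega_x$, put $\rho_x(u,u'):=\sup_\tau|\tau(u)-\tau'(u')|$, where $\tau$ ranges over the terms at $x$. Let $R$ consist of all pairs $(X_x(u),X'_x(u'))$ with $\rho_x(u,u')<\infty$, and their converses. Then $s\mathrel Rt$. The terms $q\,\mathsf c_k$ with large $q$ show that $R$ preserves colors, so $\dagger$ is related at most to itself. It suffices to verify (\ref{e:zigzag}).

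2. Let $\rho:=\rho_x(u,u')<\infty$, and let $x\to a\to y$ with $\stk(a),\stk(y)>\rho$. We claim that the laws of $X_y(u,\cdot)$ and $X'_y(u',\cdot)$ are $\bar R$-related. First, each term $\tau$ at $y$ satisfies
\begin{equation}\label{e:int}
\Bigl|\int_I\tau(u,r)\,dr-\int_I\tau'(u',r)\,dr\Bigr|\le\rho .
\end{equation}
Otherwise, after replacing $\tau$ by a suitable $\pm\tau+q$, the first integral exceeds $\rho$ and the second is negative. The two values of $\langle y\rangle\tau$ then differ by more than $\rho$, which is impossible.

3. Enumerate the terms at $y$ as $\tau_0,\tau_1,\dots$. The maps $h(r):=(\tau_k(u,r))_k$ and $h'(r):=(\tau'_k(u',r))_k$ take values in a product $Z$ of compact intervals with rational endpoints. Let $m,m'$ be their laws, and put $d_n(z,z'):=\max_{k\le n}|z_k-z'_k|$.

A function $g$ on $Z$ which is $1$-Lipschitz for $d_n$ is a uniform limit of functions $z\mapsto\min_l(q_l+d_n(z,p_l))$: let the $p_l$ form a fine finite net of points with rational coordinates, and take $q_l\in\Q$ close to $g(p_l)$. Each approximating function, applied to $\tau_0,\dots,\tau_n$, is a term at $y$. So (\ref{e:int}) gives $|\int g\,dm-\int g\,dm'|\le\rho$. By the Kantorovich--Rubinstein Theorem \cite[11.8.2]{Dud}, some coupling $\pi$ of $m$ and $m'$ has $\int d_n\,d\pi\le\rho$.

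For $n\in\N$ these couplings form a decreasing sequence of nonempty weakly compact sets. A common member $\pi$ satisfies $\int\sup_nd_n\,d\pi\le\rho$. Disintegrate $\lambda$ over $h$ and $h'$ into measures $\lambda_z$ and $\lambda'_{z'}$. Then $\int\lambda_z\otimes\lambda'_{z'}\,d\pi(z,z')$ is a coupling of $\lambda$ with itself, under which almost surely
\[
\rho_y\bigl((u,r),(u',r')\bigr)=\sup_nd_n(h(r),h'(r'))<\infty .
\]
Thus $X_y(u,r)\mathrel RX'_y(u',r')$ almost surely, and the claim of step 2 follows.

4. Given $i$, choose a positive child $a$ of $x$ with $\ind(a)=i$ and $\stk(a)>\rho$, and put $i':=\sigma'_a(u')$. Given $j'$, choose a child $y$ of $a$ with $\ind(y)=j'$ and $\stk(y)>\rho$, and put $j:=\sigma_y(u)$. Since $y$ is negative and the pair is fair, the claim says $K_{ij}(X_x(u))\bR K_{i'j'}(X'_x(u'))$. Hence $(X_x(u),i)\succeq_R(X'_x(u'),i')$. The converse pair is treated in the same way, with a negative $a$.
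\end{proof}

The next proof follows the pattern of Lusin's Separation Theorem.

\begin{proposition}\label{p:separate}
Let $A,B\subseteq S$ be analytic. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some sentence defines a set which contains $A$ and is disjoint from $B$.
\item[(b)] There are $s\in A$, $t\in B$ and a fair pair of assignments, consisting of simple strategies, which satisfy the hypothesis of Lemma~\ref{l:fair}.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For sets $C,D\subseteq S$ and simple assignments $\sigma,\sigma'$ on a context $V$, call $(C,\sigma;D,\sigma')$ \emph{separable} if some formula $\theta$ in context $V$ has $\theta(\cdot,\sigma)\ge1$ on $C$ and $\theta(\cdot,\sigma')\le0$ on $D$. Suppose that $(C,\sigma;D,\sigma')$ is inseparable. We make two observations.

If $C=\bigcup_kC_k$ and $D=\bigcup_lD_l$, then some $(C_k,\sigma;D_l,\sigma')$ is inseparable. Otherwise take separating formulas $\theta_{kl}$ and form $\bigvee_k\bigwedge_l\theta_{kl}$.

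If $V\cup\{v\}$ is a context with $v\notin V$, then the assignments have inseparable simple extensions to $v$ which obey the fairness condition at $v$. Indeed, let $v$ be positive and let $\sigma_v$ be the constant $\ind(v)$. If each simple choice $g$ for $\sigma'_v$ admitted a separating formula $\theta_g$, then $\exists v\bigwedge_g\theta_g$ would separate $(C,\sigma;D,\sigma')$, by Lemma~\ref{l:borel}. For negative $v$ fix $\sigma'_v$, let $g$ range over the simple choices for $\sigma_v$, and use $\forall v\bigvee_g\theta_g$.

2. Assume that (a) fails. Then $(A,\emptyset;B,\emptyset)$ is inseparable, since a separating sentence can be truncated to $[0,1]$. In particular $A$ and $B$ are nonempty. There are countably many functions $\tau(\cdot,\sigma)$ with $\tau$ a term at $\varepsilon$ and $\sigma$ a simple assignment. Choose a Polish topology on $S$ which generates its Borel sets and makes all of them continuous \cite[13.11]{Kechris}. Choose continuous surjections $e:\N^\N\to A$ and $e':\N^\N\to B$.

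Enumerate the variables with parents before children, and let $V_n$ consist of the first $n$. Applying the two observations in turn, we obtain $\xi,\eta\in\N^\N$ and a fair pair $(\sigma,\sigma')$ of simple assignments such that
\[
\bigl(e[N_{\xi|n}],\ \sigma|V_n;\ \ e'[N_{\eta|n}],\ \sigma'|V_n\bigr)
\]
is inseparable for every $n$. Here $N_{\xi|n}$ is the set of sequences extending $\xi|n$.

3. Put $s:=e(\xi)$ and $t:=e'(\eta)$. Suppose $\tau(s,\sigma)-\tau(t,\sigma')>1$ for some term $\tau$, and pick a rational $q$ with $\tau(t,\sigma')<q<\tau(s,\sigma)-1$. By continuity, $\tau-q$ separates the displayed quadruple for large $n$, a contradiction. The same applies to $-\tau$, so (b) holds.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{t:main}
Let $P$ be a countably based stochastic effectivity function on a standard Borel space.
\begin{enumerate}
\item Two states are bisimilar iff every sentence of $\SL$ has the same value at both. Sentences with values in $\{0,1\}$ suffice.
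\item A set of states is defined by a sentence iff it is Borel and $\sim$-closed.
\item Bisimilarity is an analytic equivalence relation.
\end{enumerate}
\end{theorem}

\begin{proof}
Values of sentences are Borel functions by Lemma~\ref{l:borel}, and they agree on bisimilar states by Proposition~\ref{p:sound}. If $A$ and $B$ are analytic and no state in $A$ is bisimilar to a state in $B$, then Lemma~\ref{l:fair} excludes alternative (b) of Proposition~\ref{p:separate}, so (a) holds. Taking two singletons gives (1). Taking a $\sim$-closed Borel set and its complement gives (2).

By (1), $\sim$ is an equivalence relation. If $s\sim t$, then (a) fails for $\{s\}$ and $\{t\}$. Therefore $s\sim t$ iff some fair pair of simple assignments satisfies the hypothesis of Lemma~\ref{l:fair}. These pairs form a countable product of countable discrete spaces, and the hypothesis is a Borel condition on $(s,t,\sigma,\sigma')$. So $\sim$ is analytic.
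\end{proof}

In particular, the assumption of finite support can be removed from the analyticity theorem in \cite{MST}. Recall that a state bisimulation of an NLMP with kernels $\kappa_n$ is a relation which is a state bisimulation on each $\fil{\kappa_n}$.

\begin{corollary}
Let $(\kappa_n)_{n\in\N}$ be an image-countable NLMP on a standard Borel space $S$ such that each set $\{(s,\mu)\mid\mu\in\kappa_n(s)\}$ is Borel. Then its state bisimilarity is analytic.
\end{corollary}

\begin{proof}
Add a state $*$ with $\kappa(*):=\{\delta_*\}$, and put $\kappa(s):=\{4^{-n-1}(\delta_*+\mu)\mid n\in\N,\ \mu\in\kappa_n(s)\}$ for $s\in S$. Total masses identify the label $n$ and single out the state $*$. So bisimilarity for $\fil\kappa$ restricts on $S$ to that of the NLMP, and Theorem~\ref{t:main} applies.
\end{proof}

\section{Limits of the Characterization}\label{s:limits}

Each example below has a state $o$ with $P(o)=\fil{\{0\}}$, where $0$ is the zero measure. A number $z$ is made observable, through (\ref{e:mass}), as the mass of the measure $z\delta_o$.

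\subsection{The Two-Level Logic Revisited}
The logic $\two$ of \cite{DST} has state formulas $\top$, $\varphi_1\wedge\varphi_2$, $\lozenge\psi$, $\Box\psi$, and measure formulas $\psi_1\wedge\psi_2$, $\psi_1\vee\psi_2$, $[\varphi<q]$, $[\varphi>q]$. A state $s$ satisfies $\lozenge\psi$ iff $\sem\psi\in P(s)$, the modality $\Box$ is the dual of $\lozenge$, and $\mu$ satisfies $[\varphi>q]$ iff $\mu(\sem\varphi)>q$, similarly for $<$. Let $\two_{\omega_1}$ be its extension by negation and countable conjunction on both levels.

For a $\sigma$-algebra $\Lambda$ of Borel sets, let $\Lambda^*$ be the $\sigma$-algebra on $\Sub(S)$ generated by the maps $\mu\mapsto\mu(C)$ with $C\in\Lambda$. Then $\Lambda$ is an \emph{event bisimulation} on a kernel $\kappa$ if $\{s\mid\kappa(s)\cap G\ne\emptyset\}\in\Lambda$ for all $G\in\Lambda^*$. Two states are \emph{event bisimilar} if some event bisimulation does not separate them. By induction on formulas, an event bisimulation contains the validity sets of all state formulas of $\two_{\omega_1}$ for $P=\fil\kappa$.

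\begin{theorem}\label{t:event}
There is an image-countable kernel $\kappa$ on a standard Borel space such that $\fil\kappa$ is a countably based effectivity function, state bisimilarity is the identity, and two distinct states are event bisimilar. These two states satisfy the same formulas of $\two_{\omega_1}$.
\end{theorem}

\begin{proof}
1. Let $\mathbb T:=[0,1)$ with addition modulo $1$. Let $Q_0$ be the set of nonzero rationals in $\mathbb T$, and $Q_1$ the set of nonzero dyadic rationals. Put $S:=\{o,s_0,s_1\}\cup(\mathbb T\times\{0,1\})$, let $\lambda_k$ be Lebesgue measure on $\mathbb T\times\{k\}$, and define
\[
\kappa(o):=\{0\},\qquad\kappa(r,k):=\{z\delta_o\mid z\in r+Q_k\},\qquad\kappa(s_k):=\{\lambda_k\}.
\]
This kernel is enumerated by a sequence of Borel maps, so $\fil\kappa$ is t-measurable.

2. By (\ref{e:mass}), bisimilar states offer the same set of masses. The set $r+Q_k$ determines $k$, because it contains two points with difference $1/3$ iff $k=0$. It then determines $r$, the only point missing from the coset $r+(Q_k\cup\{0\})$. So $s_0$ and $s_1$ are the only distinct states which could be bisimilar. Hence $\mathbb T\times\{0\}$ is $\sim$-closed. As $\lambda_0$ and $\lambda_1$ disagree on it, $s_0\not\sim s_1$.

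3. Let $\Lambda$ be the $\sigma$-algebra of Borel sets $C$ such that $\lambda_0(C)=\lambda_1(C)\in\{0,1\}$ and $s_0\in C\Leftrightarrow s_1\in C$. Take $G\in\Lambda^*$ and put $C:=\{s\mid\kappa(s)\cap G\ne\emptyset\}$. Since $\lambda_0$ and $\lambda_1$ agree on $\Lambda$, we have $s_0\in C\Leftrightarrow s_1\in C$.

With $B:=\{z\in\mathbb T\mid z\delta_o\in G\}$ we have $(r,k)\in C$ iff $r\in B-Q_k$. If $B$ is null, both sets $B-Q_k$ are null. If $B$ is not null, both are conull. Indeed, for every $D$ of positive measure, $B-D$ contains an interval by Steinhaus' Theorem. It therefore meets $Q_k$, and so $D$ meets $B-Q_k$. Thus $C\in\Lambda$, and $\Lambda$ is an event bisimulation which does not separate $s_0$ from $s_1$.
\end{proof}

\subsection{No Logic for All Effectivity Functions}
Let $\UB$ be the set of trees with exactly one infinite branch. We use Becker's observation \cite[35.2]{Kechris} that no Borel set separates $\UB$ from $\WF$. Here is the reason. Each Borel set $B\subseteq\Can$ is the injective projection of a closed subset of $\Can\times\N^\N$, so some continuous map $\Can\to\Tr$ sends $B$ into $\UB$ and its complement into $\WF$. A separating Borel set would therefore bound the Borel rank of all such $B$.

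Call $P$ \emph{countably supported} if for each $s$ there is a countable set $D$ such that $A\in P(s)\Leftrightarrow A\cap D\in P(s)$. By Lemma~\ref{l:countable}, countably based functions have this property.

\begin{theorem}\label{t:nologic}
The following exist on standard Borel spaces.
\begin{enumerate}
\item A stochastic effectivity function with two states which are not bisimilar and are separated by no $\sim$-closed Borel set. Hence no logic with Borel validity sets characterizes its bisimilarity.
\item An injective morphism of countably supported effectivity functions which sends two non-bisimilar states to bisimilar ones. Hence no logic invariant under morphisms, measurable or not, characterizes bisimilarity on this class.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Regard $\N^\N$ as a Borel subset of the group $\Can$, and let $m$ be Haar measure on $\Can$. Put $S:=\{o\}\cup(\Tr\times\Can)\cup\Tr$ and $\mu_{n,b}:=2^{-2n-b-1}\delta_o$ for $n\in\N$, $b\in\{0,1\}$. Define
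\[
P(T,y):=\bigcup_n\fil{\{\mu_{n,0},\mu_{n,1}\}}\ \cup\bigcup_{z\in y+[T]}\fil{\{\mu_{n,z(n)}\mid n\in\N\}} .
\]
If $H_q$ contains no pair $\{\mu_{n,0},\mu_{n,1}\}$, there is at most one candidate for $z$, and it is a Borel function of $q$. So this part of $P$ is t-measurable. We complete $P$ on $\Tr$ in two ways, both t-measurable by Fubini's Theorem:
\[
P_1(T):=\bigl\{A\bigm|m\{y\mid\delta_{(T,y)}\in A\}=1\bigr\},\qquad P_2(T):=\fil{\{\delta_T\otimes m\}} .
\]
Apply (\ref{e:mass}) to $M=\{2^{-2n-z(n)-1}\mid n\in\N\}$. It shows that in both cases
\[
C_z:=\{(T,y)\mid z\in y+[T]\}
\]
is $\sim$-closed for each $z\in\Can$. Let $R$ relate $(T,y)$ and $(T',y')$ iff $y+[T]=y'+[T']$; related states have the same portfolio. If $T,T'$ are both in $\WF$ or both in $\UB$, there is $b\in\Can$ such that
\begin{equation}\label{e:shift}
(T,y)\mathrel R(T',y+b)\qquad\text{for all }y\in\Can .
\end{equation}
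Fix $T_0\in\WF$ and $T_1\in\UB$.

2. For $P_1$, the relation $R\cup\WF^2\cup\UB^2$ is a state bisimulation: by (\ref{e:shift}), a set $A\in P_1(T)$ is answered by $\{\delta_{(T',y+b)}\mid\delta_{(T,y)}\in A\}\in P_1(T')$. So a $\sim$-closed Borel set separating $T_0$ from $T_1$ would separate $\WF$ from $\UB$, and there is none.

On the other hand, $A:=\{\delta_{(T_0,y)}\mid y\in\Can\}$ belongs to $P_1(T_0)$. Each $B\in P_1(T_1)$ contains some $\delta_{(T_1,y')}$. This measure gives mass $1$ to some $C_z$, while all members of $A$ give it mass $0$. Hence $T_0\not\sim T_1$, which proves (1).

3. The function $P_2$ is countably supported. Let $C$ be an $R$-closed Borel set. By (\ref{e:shift}), the Borel function $T\mapsto(\delta_T\otimes m)(C)$ is constant on $\WF$ and constant on $\UB$. By inseparability the two constants agree. Hence $R\cup(\WF\cup\UB)^2$ is a state bisimulation on $P_2$, and $T_0\sim T_1$.

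The same formulas define an effectivity function on $S':=\{o,T_0,T_1\}\cup(\{T_0,T_1\}\times\Can)$, and the inclusion of $S'$ is a morphism into $P_2$. In $S'$ the sets $C_z\cap S'$ are again closed under bisimilarity by (\ref{e:mass}), and their union is the Borel set $\{T_1\}\times\Can$. The measures $\delta_{T_0}\otimes m$ and $\delta_{T_1}\otimes m$ disagree on it. So $T_0$ and $T_1$ are not bisimilar in $S'$, which proves (2).
\end{proof}

\subsection{The Complexity of Bisimilarity}
An analytic equivalence relation is \emph{complete} if every analytic equivalence relation is Borel reducible to it. Without probabilities, bisimilarity of uniformly enumerated countably branching processes is classifiable by countable structures, and it is Borel on processes of bounded rank \cite{MST}. One diffuse random move changes this picture, because it can name the points of a countable structure by independent random reals.

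\begin{theorem}\label{t:complete}
There is a countably based effectivity function whose bisimilarity is a complete analytic equivalence relation. There is also one of the form $\fil\kappa$ whose bisimilarity is not Borel. In both, every play ends after at most three moves.
\end{theorem}

\begin{proof}
1. Let $W$ be the countable vector space of finitely supported maps $\N\to\Q$, and let $X\subseteq\mathbb R^W$ be the Borel set of norms on $W$. Write $N\approx N'$ if for some permutation $g$ of $\N$ the norms $N$ and $w\mapsto N'(w\circ g)$ are equivalent. Permutative equivalence of Schauder bases reduces to $\approx$, by restricting the norm to rational combinations of basis vectors. Ferenczi, Louveau and Rosendal \cite{FLR} proved that permutative equivalence is a complete analytic equivalence relation. So it suffices to reduce $\approx$ to bisimilarity.

Let $J$ be the set of injective sequences in $[0,1]$, with the product $\nu$ of Lebesgue measures. For $u\in J$ and $w\in W$ put $w^u:=\{(u_n,w(n))\mid w(n)\ne0\}$. Fix a Borel injection $\ell$ from the finite subsets of $[0,1]\times\Q$ into $(0,1)$, and put $L_i(N,u):=\{\ell(w^u)\mid N(w)\le2^{-i}\}$. On $\{o\}\cup(X\times J)\cup X$ define
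\[
P(N,u):=\textstyle\bigcup_i\fil{\{z\delta_o\mid z\in L_i(N,u)\}},\qquad P(N):=\fil{\{\delta_N\otimes\nu\}} .
\]
Membership in these portfolios is expressed by countable quantifiers, so $P$ is t-measurable, and it is countably based.

2. Let $g$ witness $N\approx N'$. Since $(w\circ g)^{u\circ g}=w^u$, we have $P(N,u)=P(N',u\circ g)$ for all $u$, so these two states are bisimilar. The map $u\mapsto u\circ g$ preserves $\nu$. Hence $\delta_N\otimes\nu$ and $\delta_{N'}\otimes\nu$ agree on $\sim$-closed Borel sets. Adding $(N,N')$ and its converse to $\sim$ thus gives a state bisimulation, so $N\sim N'$.

3. Conversely, let $N\sim N'$. By Theorem~\ref{t:main} and Lemma~\ref{l:coupling}, the two measures have a coupling concentrated on $\sim$. So $(N,u)\sim(N',u')$ for some $u,u'\in J$. By (\ref{e:mass}), each $L_i(N,u)$ contains some $L_{i'}(N',u')$, and vice versa. Small multiples of the unit vectors show that $u$ and $u'$ have the same range, so $u'=u\circ g$ for a permutation $g$. The inclusions now say that each ball around $0$ for one of the norms $N$ and $w\mapsto N'(w\circ g)$ contains a ball for the other. Hence $N\approx N'$.

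4. For the second statement replace $X$ by the space of binary relations $G:\N^2\to\{0,1\}$. Let $\ell$ be a Borel injection of $[0,1]^2\times\{0,1\}$ into $(0,1)$, and put
\[
\kappa(G,u):=\{\ell(u_n,u_k,G(n,k))\,\delta_o\mid n,k\in\N\},\qquad\kappa(G):=\{\delta_G\otimes\nu\} .
\]
By (\ref{e:mass}), $(G,u)\sim(G',u')$ iff $u'=u\circ g$ for an isomorphism $g$ from $G'$ to $G$. As in steps 2 and 3, it follows that $G\sim G'$ iff $G$ and $G'$ are isomorphic. This relation is not Borel \cite{FS}.
\end{proof}

A complete analytic equivalence relation has a class which is not Borel. So Theorem~\ref{t:main} cannot be strengthened to provide a single sentence defining each bisimilarity class, in $\SL$ or in any other logic with Borel validity sets.

\section{Conclusions \& Further Work}\label{s:concl}

The logical characterization of state bisimilarity extends from finitary to countably based effectivity functions. The price is a logic which goes beyond countable Boolean connectives, and Theorem~\ref{t:event} shows that it must be paid. Theorem~\ref{t:nologic} shows that the hypothesis cannot be dropped, and that it cannot be weakened to countable support if morphisms are to preserve formulas. It does not exclude other classes, such as portfolios which are countably generated modulo the null sets of a measure.

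Our proofs use t-measurability and standard Borel spaces. They do not cover analytic state spaces, nor image-countable kernels which are only assumed to be hit-measurable. Finally, Theorem~\ref{t:complete} determines the complexity of bisimilarity for countably based effectivity functions, but for kernels it gives only a lower bound, namely isomorphism of countable structures. The exact complexity for kernels remains open.

\end{document}
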